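\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\mS}{\mathscr{S}}
\newcommand{\mT}{\mathscr{T}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Fundamental groups of Berkovich spaces]
{A Lefschetz theorem for\\ fundamental groups of Berkovich spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


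\begin{abstract}
We show that the surjectivity statement of the Lefschetz Hyperplane Theorem holds for the topological fundamental group of Berkovich spaces, in every characteristic and residue characteristic, and extend it to tempered coverings. It follows that the analytification of a projective variety of small codimension, for example a surface in $\PP^3$, is simply connected. The proofs rest on the Reduced Fiber Theorem and a seesaw principle for coverings of infinite degree.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth complex projective variety of dimension at least two, and $D\subset X$ an ample divisor. A basic fact about the topology of $X$ is that every loop can be pushed into $D$. In other words, the map $\pi_1(D)\to\pi_1(X)$ is surjective \cite{Bott}. Deligne \cite{Deligne} used statements of this kind to obtain a topological form of the Connectedness Theorem of Fulton and Hansen \cite{FH}. It implies that a subvariety of $\PP^N$ of dimension greater than $N/2$ is simply connected, see \cite{FL}.

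Now let $K$ be an algebraically closed field that is complete for a non-trivial non-archimedean absolute value. For a connected proper $K$-scheme $X$, the Berkovich space $X^\an$ is compact and path connected \cite{Ber90}, and locally contractible by a theorem of Hrushovski and Loeser \cite{HL}. Its coverings are therefore classified by the ordinary fundamental group $\pi_1(X^\an)$. In the presence of a strictly semistable model, this is the fundamental group of the dual complex of the closed fiber \cite{Ber99}.

How much of the Lefschetz Hyperplane Theorem survives for these spaces? For smooth pairs it holds in rational cohomology, by Berkovich's comparison with $\ell$-adic cohomology \cite{Ber00}. With integral coefficients it fails in general, as Payne explains in \cite{Payne}. He suggested that it holds for the theta divisor in a Jacobian, a case taken up by Shen \cite{Shen}. For fundamental groups, GAGA and the algebraic Lefschetz Theorem show that $\pi_1(D^\an)$ maps onto every \emph{finite} quotient of $\pi_1(X^\an)$. This does not decide surjectivity. For instance, a product of two Mumford curves has a product of two free groups as fundamental group, and such a group may contain finitely generated proper subgroups that map onto all finite quotients \cite{PT}. Degenerations of complex varieties can be compared with a nearby complex fiber, but this tool is missing in positive residue characteristic. There the question has, to our knowledge, remained open, even for surfaces in $\PP^3$.

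In this note we answer it affirmatively. Our method also applies to Andr\'e's \emph{tempered coverings} \cite{Andre}, which combine topological and finite \'etale coverings. Birational invariance and a K\"unneth formula for the tempered fundamental group were established by Lepage \cite{Lepage}. Our main result is the following, see Theorem \ref{main}:

\begin{maintheorem}
Let $X$ be a connected proper $K$-scheme.
\begin{enumerate}
\item If $X$ is normal of dimension at least two, and $D\subset X$ is an ample effective Cartier divisor, then $\pi_1(D^\an)\to\pi_1(X^\an)$ is surjective.
\item There is always a connected closed subscheme $C\subset X$ of dimension at most one such that $\pi_1(C^\an)\to\pi_1(X^\an)$ is surjective.
\item If $X$ is an integral closed subscheme of $\PP^N$ with $2\dim(X)>N$, then $X^\an$ is simply connected.
\end{enumerate}
The corresponding statements hold for tempered coverings.
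\end{maintheorem}

Consequently, strictly semistable degenerations of hypersurfaces of dimension at least two have simply connected dual complexes, also in mixed and positive characteristic. We make no assertion about injectivity in (i). The theorem does not extend to the larger class of \'etale coverings introduced by de Jong \cite{deJong}, see Remark \ref{period}.

The main step is to show that the image of $\pi_1(D^\an)$ has finite index, after which algebraic geometry takes over. Over the complex numbers, the principle that a sufficiently movable subvariety carries a subgroup of finite index is familiar from the work of Nori \cite{Nori}, Campana \cite{Campana} and Koll\'ar \cite{Kollar}. In that setting a smooth proper family is a fiber bundle, which is false for Berkovich spaces. We instead transport the covering to the closed fiber of a model of the whole family, using the Reduced Fiber Theorem of Bosch, L\"utkebohmert and Raynaud \cite{BLR} in the form given by Temkin \cite{Temkin}. On the closed fiber, a section over one member of the family spreads to all members. The proof of the theorem is completed in Section \ref{proof}.

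\section{Coverings}

Throughout, $K$ is an algebraically closed field that is complete for a non-trivial non-archimedean absolute value. We write $R$ for its valuation ring and $k$ for the residue field. A \emph{variety} is an integral separated $K$-scheme of finite type. Connected spaces are non-empty, and base points are omitted from the notation.

\begin{para}\label{basics}
A \emph{covering} of a topological space is a locally trivial map with discrete, possibly infinite, fibers. Over a locally connected base, each open-and-closed subset of a covering is again a covering.

Let $X$ be a proper $K$-scheme. Then $X^\an$ is a compact Hausdorff space whose connected components correspond to those of $X$ (\cite{Ber90}, Section 3.4). It is locally contractible (\cite{HL}, Theorem 14.4.1). A covering $Y\to X^\an$ has a unique analytic structure that makes the projection a local isomorphism, and we then speak of a \emph{topological covering}. A morphism of analytic spaces $Y\to X^\an$ is a \emph{tempered covering} if it becomes a topological covering after base change along some finite \'etale surjection $X'\to X$.

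Tempered coverings are stable under base change. Each open-and-closed subset of a tempered covering is tempered, and its image in $X^\an$ is open-and-closed. Indeed, this holds after base change to $X'$, and $X'^\an\to X^\an$ is a quotient map.
\end{para}

\begin{para}
Let $X$ be a connected proper $K$-scheme, and $Z\subset X$ a closed subscheme. Write $Y_Z$ for the preimage of $Z^\an$ under a map $Y\to X^\an$. We are interested in the following property of $Z$:
\begin{itemize}
\item[(L)] For each connected tempered covering $Y\to X^\an$, the space $Y_Z$ is connected.
\end{itemize}
It depends only on the underlying closed set. By covering theory, it implies that $Z$ is connected and that $\pi_1(Z^\an)\to\pi_1(X^\an)$ is surjective. For smooth connected $X$ and $Z$, it says that the homomorphism between tempered fundamental groups has dense image.
\end{para}

\begin{lemma}\label{criterion}
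Suppose that for each connected finite \'etale $X$-scheme $X'$, the preimage $Z'\subset X'$ of $Z$ is connected and $\pi_1(Z'^\an)\to\pi_1(X'^\an)$ is surjective. Then $Z$ has property {\rm (L)}.
\end{lemma}

\begin{proof}
Let $Y\to X^\an$ be a connected tempered covering. Choose a connected $X'$ over which it becomes topological, and let $Y'$ be a connected component of the base change. The map $Y'\to Y$ is finite and \'etale, hence surjective. So $Y_Z$ is the image of $Y'_{Z'}$, which is connected by assumption.
\end{proof}

We can now state our main result in its precise form.

\begin{theorem}\label{main}
Let $X$ be a connected proper $K$-scheme.
\begin{enumerate}
\item If $X$ is normal of dimension at least two, each ample effective Cartier divisor $D\subset X$ has property {\rm (L)}.
\item There is a closed subscheme $C\subset X$ with $\dim(C)\le 1$ that has property {\rm (L)}.
\item If $X$ is a closed subvariety of $\PP^N$ with $2\dim(X)>N$, each connected tempered covering $Y\to X^\an$ is an isomorphism.
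\end{enumerate}
\end{theorem}

The next five sections prepare the proof.

\section{Models}

In this section we pass from coverings of Berkovich spaces to coverings of schemes over $k$. For a systematic study of the passage in the opposite direction, see \cite{ALY}.

\begin{para}
A \emph{model} of a proper $K$-scheme $T$ is a proper flat $R$-scheme $\mT$ with generic fiber $T$. It is automatically of finite presentation (\cite{RG}, Part I, Corollaire 3.4.7). We write $\mT_k$ for the closed fiber and $r:T^\an\to\mT_k$ for the reduction map. For each open set $U\subset\mT_k$ the preimage $r^{-1}(U)$ is compact. If $U$ is affine, and $\Spf(A)$ is the corresponding open part of the formal completion of $\mT$, then $r^{-1}(U)$ is the spectrum of the affinoid algebra $A_K=A\otimes_RK$.
\end{para}

\begin{lemma}\label{constant}
Suppose $\mT_k$ is reduced. For each open set $U\subset \mT_k$ and each set $\Sigma$, composition with $r$ is a bijection from the locally constant maps $U\to\Sigma$ to the locally constant maps $r^{-1}(U)\to\Sigma$.
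\end{lemma}

\begin{proof}
Both sides are sheaves in $U$, because $\mT_k$ is noetherian and continuous maps glue along finite closed covers. So we may assume that $U$ is affine. The maps in question take finitely many values, and it suffices to compare idempotents. Since $A\otimes_Rk$ is reduced, $A$ is the ring of power-bounded elements in $A_K$ (\cite{BLR}, Proposition 1.1). Thus $A$ and $A_K$ have the same idempotents. By completeness, these correspond bijectively to the idempotents of $A\otimes_Rk$.
\end{proof}

\begin{para}\label{specialize}
A \emph{Zariski covering} of a scheme is a morphism to it that is, locally in the Zariski topology, a disjoint union of copies of the base. Such morphisms are \'etale and separated, and correspond to locally constant Zariski sheaves of sets.

Let $Y\to T^\an$ be a topological covering. We call a model $\mT$ \emph{adapted} to $Y$ if $\mT_k$ is the union of open sets $U_i$ such that $Y$ is trivial over each $r^{-1}(U_i)$. Suppose that $\mT$ is adapted and $\mT_k$ is reduced. By Lemma \ref{constant}, the sheaf
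$$
U\longmapsto\{\text{continuous sections of $Y$ over $r^{-1}(U)$}\}
$$
is constant on each $U_i$. It thus defines a Zariski covering $Y_k\to\mT_k$, whose sections correspond to the sections of $Y\to T^\an$.

This construction commutes with pullback. If $h:\mT'\to\mT$ is a morphism of models, then $\mT'$ is adapted to $h^*Y$. If moreover $\mT'_k$ is reduced, the canonical map $h^*(Y_k)\to (h^*Y)_k$ is an isomorphism, because over the preimage of $U_i$ it is the identity of a constant sheaf.
\end{para}

\begin{lemma}\label{adapted}
Let $T$ be a proper variety, and $Y\to T^\an$ a topological covering. Then each model of $T$ is dominated by a model of $T$ that is adapted to $Y$.
\end{lemma}

\begin{proof}
Each point of $T^\an$ has a basis of strictly affinoid neighborhoods. Hence $T^\an$ is a finite union of strictly affinoid domains $V_i$ over which $Y$ is trivial. Let $\mT$ be the given model. By \cite{BL}, Lemma 4.4, the $V_i$ are induced by an open cover of some admissible blowing-up of the formal completion of $\mT$. The center is an open ideal of finite type. It therefore comes from an ideal of finite type on $\mT$ that is trivial on $T$, and the blowing-up of this ideal is the desired model.
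\end{proof}

We need the Reduced Fiber Theorem in the following form, see \cite{Temkin}, Theorem 3.5.5, and compare \cite{BLR}.

\begin{theorem}\label{rft}
Let $\mT\to\mS$ be a dominant morphism of finite presentation between integral, quasi-compact and quasi-separated schemes, with geometrically reduced generic fiber. Then there are an alteration $\mS'\to\mS$ and a finite morphism $\mT'\to\mT\times_\mS\mS'$ that is an isomorphism over the generic point of $\mS'$, such that $\mT'\to\mS'$ is flat and of finite presentation, with reduced geometric fibers.
\end{theorem}

Here an \emph{alteration} is a proper, surjective and generically finite morphism from an integral scheme. Since $K$ is algebraically closed, each alteration of $\Spec(R)$ is an isomorphism. In particular, each model of a proper variety is dominated by a model of the same variety with reduced closed fiber.

\section{A seesaw principle}

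The following lemma is a variant of the homotopy exact sequence of \cite{SGA1}, Expos\'e X. For a version of that sequence that allows coverings of infinite degree, see \cite{Lara}. We give a direct argument for the case at hand.

\begin{lemma}\label{zariski seesaw}
Let $g:P\to B$ be a proper flat morphism of noetherian schemes whose geometric fibers are connected and reduced. Suppose $B$ is connected and $g$ has a section $e$. Let $E\to P$ be a Zariski covering, and $\sigma:B\to E$ a lifting of $e$. If for some $b_0\in B$ the covering has a section over the fiber $P_{b_0}$ passing through $\sigma(b_0)$, then it has a section over $P$.
\end{lemma}

\begin{proof}
Call a $B$-scheme $B'$ \emph{split} if there is a $P$-morphism $\tau:P\times_BB'\to E$ that restricts to $\sigma$ along $e$. Such a $\tau$ is unique: two of them agree on an open-and-closed subscheme that meets every fiber, and the fibers are connected. By descent, being split is therefore a local condition in the fpqc topology. Let $\Omega\subset B$ be the set of points $b$ for which $\Spec\kappa(b)$ is split. It contains $b_0$.

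Let $b\in\Omega$. Apply the Proper Base Change Theorem for sheaves of sets (\cite{SGA4}, Expos\'e XII, Th\'eor\`eme 5.1) to the \'etale sheaf represented by $E$. It shows that the section over the geometric fiber at $b$ extends to some $\tau:P\times_BB'\to E$, where $B'$ is a connected affine \'etale neighborhood. Along $e$, the morphism $\tau$ agrees with $\sigma$ at one point, hence everywhere. So $B'$ is split, and so is its open image in $B$. We conclude that $\Omega$ is open, and is split when viewed as an open subscheme.

It remains to see that $\Omega$ is stable under specialization, for then $\Omega=B$. After a base change we may assume that $B$ is the spectrum of a discrete valuation ring, with uniformizer $t$ and generic point $\eta\in\Omega$. The section over $P_\eta$ is an open-and-closed subscheme of $E_\eta$, given by an idempotent $\epsilon$. Let $\Spec(A)\subset E$ be an affine open set. Then $A$ is torsion-free and $A/tA$ is reduced. Write $\epsilon=a/t^n$ with $a\in A$ and $n\ge0$ minimal, so that $a^2=t^na$. If $n>0$ this gives $a\in tA$, a contradiction. Hence $\epsilon$ extends to $E$, and defines an open-and-closed subscheme $E'\subset E$.

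The map $E'\to P$ is a Zariski covering. It has degree one over the dense set $P_\eta$, so it is an isomorphism. Moreover $E'$ contains $\sigma(B)$, because it contains $\sigma(\eta)$ and $B$ is connected. Thus $B$ is split.
\end{proof}

\begin{proposition}\label{seesaw}
Let $g:\mT\to\mS$ be a flat morphism between models of proper varieties $T$ and $S$, with connected and reduced geometric fibers and with a section $e$. Suppose that $\mS_k$ is reduced, and that $\mT$ is adapted to a topological covering $Y\to T^\an$. Let $s\in S(K)$. If $Y$ has sections over $e(S^\an)$ and over $T_s^\an$ that agree at $e(s)$, then it has a section over $T^\an$.
\end{proposition}

\begin{proof}
Extend $s$ to an $R$-valued point of $\mS$, and let $\mT_s$ be the resulting model of $T_s$. In the commutative square
$$
\begin{array}{ccc}
\Spec(R)&\longrightarrow&\mT_s\\
\big\downarrow&&\big\downarrow\\
\mS&\stackrel{e}{\longrightarrow}&\mT
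\end{array}
$$
all four models have reduced closed fiber. For $\mT$ this holds because $\mT_k\to\mS_k$ is flat with reduced base and reduced fibers. By \ref{specialize}, the given sections yield sections of the Zariski covering $Y_k\to\mT_k$ over $e(\mS_k)$ and over the fiber $(\mT_s)_k$, which agree at the common point. The scheme $\mS_k$ is connected by Lemma \ref{constant}, since $S^\an$ is. According to Lemma \ref{zariski seesaw}, the covering $Y_k$ has a section. Hence so does $Y$.
\end{proof}

\section{Mobile subschemes}

\begin{definition}
Let $X$ be a proper variety. A closed subscheme $Z\subset X$ is \emph{mobile} if there are projective varieties $T$ and $S$, and surjective morphisms $u:T\to X$ and $g:T\to S$, such that the closed set $u^{-1}(Z)$ maps onto $S$ and contains the fiber $T_s$ for some $s\in S(K)$.
\end{definition}

In other words, $X$ is swept out by a family all of whose members meet $Z$, and one of whose members lies in $Z$.

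\begin{proposition}\label{lifting}
Let $X$ be a proper variety, $Z\subset X$ a mobile subscheme, and $Y\to X^\an$ a topological covering that has a section over $Z^\an$. Then there is a surjective morphism $u:T\to X$ from a proper variety such that $u^\an$ lifts to a continuous map $T^\an\to Y$.
\end{proposition}

\begin{proof}
Take $u$ and $g$ as in the definition. We modify them until Proposition \ref{seesaw} applies.

The geometric generic fiber of $g$ has a rational point $\xi$ with $u(\xi)\in Z$. Choose an irreducible component through $\xi$, with its reduced structure. The point and the component are defined over a finite extension $F$ of the function field of $S$. This gives a geometrically integral closed subscheme $W\subset T\times_S\Spec(F)$ with $\xi\in W(F)$, and $W$ dominates $T$. Replace $S$ by its normalization $S'$ in $F$, and $T$ by the closure of $W$ in $T\times_SS'$, and $s$ by a point above it.

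Taking closures in projective spaces over $R$, and then applying Lemma \ref{adapted}, we extend $g$ to a morphism of models $g:\mT\to\mS$ such that the following hold:
\begin{itemize}
\item[(a)] The map $u:T\to X$ is surjective, and $\mT$ is adapted to $u^*Y$.
\item[(b)] The generic fiber of $g$ is geometrically integral, and has a rational point $\xi$ with $u(\xi)\in Z$.
\item[(c)] There is a point $s\in S(K)$ with $u(T_s)\subset Z$ as sets.
\end{itemize}
Suppose $g':\mT'\to\mS'$ is another morphism between models of proper varieties, which maps to $g$ in such a way that $\mS'\to\mS$ is surjective and the generic fiber of $g'$ is the base change of that of $g$. Then $g'$ inherits (a), (b) and (c). We make three replacements of this kind.

First, by Theorem \ref{rft} we may assume that $g$ is flat, with reduced geometric fibers. The number of connected components of the geometric fibers is then locally constant (\cite{EGA}, Proposition 15.5.7), so these fibers are connected by (b). From now on, base changes of $\mT$ to integral schemes dominating $\mS$ remain integral. Second, the closure of $\xi$ in $\mT$ is proper and birational over $\mS$. After base change to it, $\xi$ extends to a section $e$ of $g$, and $u(e(S))\subset Z$. Third, after base change to another model of $S$, we may assume that $\mS_k$ is reduced.

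Both $e(S^\an)$ and $T_s^\an$ map to $Z^\an$. The given section over $Z^\an$ thus induces sections of $u^*Y$ over these two subspaces, and they agree at $e(s)$. By Proposition \ref{seesaw}, the covering $u^*Y$ has a section.
\end{proof}

\begin{lemma}\label{finite}
Let $X$ be a normal proper variety, $Y\to X^\an$ a connected topological covering, and $u:T\to X$ a proper surjective morphism. If $u^\an$ lifts to a continuous map $v:T^\an\to Y$, then the covering has finite degree.
\end{lemma}

\begin{proof}
Let $y\in Y$. Choose a connected strictly affinoid neighborhood $V\subset X^\an$ of its image over which $Y$ is trivial. Being normal and connected, $V$ is irreducible. Hence each Zariski closed subset other than $V$ is nowhere dense.

The compact set $u^{-1}(V)$ is the disjoint union of finitely many open-and-closed subsets $W_1,\ldots,W_m$ that $v$ maps into distinct sheets over $V$. The morphisms $W_j\to V$ are proper, so their images are Zariski closed, by Kiehl's Proper Mapping Theorem. Therefore each sheet over $V$ either lies in $v(T^\an)$, or meets it in a nowhere dense subset. The first case occurs for at least one sheet, because the finitely many sets $u(W_j)$ cover $V$.

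Thus the interior $I\subset Y$ of $v(T^\an)$ is non-empty. Applying the alternative to the sheet through $y$, we see that either $y\in I$, or some neighborhood of $y$ is disjoint from $I$. So $I$ is also closed, whence $I=Y$. It follows that $Y$ is compact, and the fibers of the covering are finite.
\end{proof}

\begin{corollary}\label{index}
Let $X$ be a normal proper variety, and $Z\subset X$ a connected mobile subscheme. Then the image of $\pi_1(Z^\an)\to\pi_1(X^\an)$ has finite index.
\end{corollary}

\begin{proof}
The connected covering of $X^\an$ that corresponds to the image has a section over $Z^\an$. By Proposition \ref{lifting} and Lemma \ref{finite}, its degree is finite.
\end{proof}

\section{Linear sections and diagonals}

Recall the following form of Bertini's Theorem, which holds in every characteristic (\cite{FL}, Theorem 2.1): If $X$ is a proper variety, $f:X\to\PP^N$ a morphism, and $L\subset\PP^N$ any linear subspace of codimension $c<\dim f(X)$, then $f^{-1}(L)$ is connected.

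\begin{proposition}\label{linear}
Let $X$ be a normal proper variety, $f:X\to\PP^N$ a morphism, and $L\subset\PP^N$ a linear subspace of codimension $c<\dim f(X)$. Then $Z=f^{-1}(L)$ has property {\rm (L)}.
\end{proposition}

\begin{proof}
We first check that $Z$ is mobile. Choose $z\in Z(K)$ and a hyperplane $M$ of $L$ with $f(z)\notin M$. The linear subspaces $L_t\supset M$ of codimension $c$ in $\PP^N$ are parametrized by $t\in\PP^c$, and projection from $M$ gives a morphism $X\smallsetminus f^{-1}(M)\to\PP^c$. Let $\Gamma\subset X\times\PP^c$ be the closure of its graph. Then $f(x)\in L_t$ for all $(x,t)\in\Gamma$. Let $S\subset\PP^c$ be the image of $\Gamma$. By Chow's Lemma there is a projective variety $T$ mapping onto $\Gamma$, and we obtain surjections $u:T\to X$ and $g:T\to S$.

The image $s\in S$ of $z$ satisfies $L_s=L$, so $T_s\subset u^{-1}(Z)$. Next, let $\Gamma'\subset\PP^N\times S$ be the image of $(f\circ u,g)$. It is irreducible, and
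$$
\dim(\Gamma')\ge\dim f(X)>c\ge\dim(S).
$$
Hence for each $t\in S(K)$, the fiber $\Gamma'_t$ is a closed subset of $L_t$ of positive dimension. It must meet the hyperplane $M\subset L_t$. As $M\subset L$, the fiber $T_t$ meets $u^{-1}(Z)$. Thus $Z$ is mobile.

The scheme $Z$ is connected, by Bertini's Theorem. Let $Y\to X^\an$ be the connected covering that corresponds to the image of $\pi_1(Z^\an)$. By Corollary \ref{index} it has finite degree. According to GAGA we have $Y=X_1^\an$ for some finite \'etale $X_1\to X$. The scheme $X_1$ is normal and connected, so it is a variety, and Bertini's Theorem for $X_1\to\PP^N$ shows that $Y_Z$ is connected. But $Y_Z\to Z^\an$ has a section. So the degree is one, and $\pi_1(Z^\an)\to\pi_1(X^\an)$ is surjective.

The hypotheses pass to every connected finite \'etale $X$-scheme. The assertion now follows from Lemma \ref{criterion}.
\end{proof}

The passage from linear sections to the diagonal is by Deligne's construction, compare \cite{FL}, Section 3.

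\begin{proposition}\label{diagonal}
Let $W$ be a normal proper variety, and $f:W\to\PP^N\times\PP^N$ a morphism with $\dim f(W)>N$. Then the preimage $Z=f^{-1}(\Delta)$ of the diagonal has property {\rm (L)}.
\end{proposition}

\begin{proof}
Write the points of $\PP^{2N+1}$ as $(x:y)$, where $x$ and $y$ have $N+1$ entries each. Let $B$ be the blowing-up along the two disjoint subspaces $x=0$ and $y=0$. Then $B\to\PP^N\times\PP^N$ is a $\PP^1$-bundle, and the exceptional divisors are sections. The subspace $L\subset\PP^{2N+1}$ given by $x=y$ has codimension $N+1$, avoids the center, and maps isomorphically to $\Delta$.

Let $W'\to W$ be the pullback of this bundle, and $f':W'\to\PP^{2N+1}$ the induced morphism. Then $W'$ is a normal proper variety, and $\dim f'(W')=\dim f(W)+1>N+1$. By Proposition \ref{linear}, the subscheme $Z'=f'^{-1}(L)$ has property (L). It maps isomorphically to $Z$.

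Now let $Y\to W^\an$ be a connected tempered covering, and $Y'$ its pullback to $W'$. Each connected component of $Y'$ maps onto $W'^\an$, by \ref{basics}, and the restriction of $Y'$ to a section of the bundle is connected. So $Y'$ is connected. Hence $Y_Z\simeq Y'_{Z'}$ is connected as well.
\end{proof}

\begin{remark}\label{period}
Proposition \ref{linear} becomes false if tempered coverings are replaced by \'etale coverings in the sense of de Jong. This happens already for a line in $\PP^3$ over $K=\mathbb{C}_p$.

Let $G_0$ be the one-dimensional formal group of height four over $\overline{\mathbb{F}}_p$, and $\mathbb{B}$ the generic fiber of its deformation space, an open ball of dimension three. The period map $\phi:\mathbb{B}\to(\PP^3)^\an$ of Gross and Hopkins \cite{GH} sends a deformation $G$ to its Lie algebra, viewed as a quotient of the Dieudonn\'e module of $G_0$. It is an \'etale covering, and its fiber through $G$ is the set of lattices in the rational Tate module $V_p(G)$ with the same covolume as $T_p(G)$, see \cite{deJong}, Section 7.

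Let $O$ be the ring of integers in the unramified quadratic extension of $\mathbb{Q}_p$, and endow $G_0$ with the structure of a formal $O$-module. The locus $\mathbb{D}\subset\mathbb{B}$ where the action lifts is Zariski closed, and is an open disc. Under $O$, the Dieudonn\'e module splits into two eigenspaces of rank two. On $\mathbb{D}$ the Lie algebra is a quotient of a fixed one of them, so $\phi(\mathbb{D})$ lies in a line $L$. Since $\phi^{-1}(L^\an)$ is a smooth curve, $\mathbb{D}$ is open-and-closed in it. For $G\in\mathbb{D}$, a lattice of the same covolume that is not stable under $O$ gives a point of $\phi^{-1}(L^\an)$ outside $\mathbb{D}$. Thus $\phi^{-1}(L^\an)$ is disconnected.
\end{remark}

\section{The non-normal case}

For finite \'etale coverings, the next result is due to R\"ulling and Schr\"oer (\cite{RS}, Proposition 5.5). We use their device of marking a point on each connected component of a fiber product (\cite{RS}, proof of Lemma 5.3). In our situation the resulting incidence graph may be infinite.

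\begin{proposition}\label{curve}
Each connected proper $K$-scheme $X$ contains a closed subscheme $C$ with $\dim(C)\le1$ that has property {\rm (L)}.
\end{proposition}

\begin{proof}
Applying Chow's Lemma to the irreducible components and normalizing, we find a surjection $X'\to X$, where $X'$ is a finite disjoint union of normal projective varieties $X'_i$. Choose a $K$-point on each connected component of $X''=X'\times_XX'$, and let $A\subset X'$ be the finite set of their images under the two projections.

If $n=\dim(X'_i)$ is at most one, set $C_i=X'_i$. Otherwise cut $X'_i$ successively with $n-1$ hypersurfaces through $A\cap X'_i$, each of which lowers the dimension, and let $C_i$ be the resulting curve. Replacing the equations by powers, we may assume that they have the same degree. Then $C_i$ is a linear section for a Veronese embedding. By Proposition \ref{linear}, the subscheme $C_i\subset X'_i$ has property (L). Let $C\subset X$ be the union of the images of the $C_i$.

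Let $Y\to X^\an$ be a connected tempered covering, $Y'$ its pullback to $X'$, and $Y_\alpha$ the connected components of $Y'$. Each $Y_\alpha$ is a connected tempered covering of some $X_i'^\an$, so its restriction to $C_i$ is connected. Write $I_\alpha\subset Y$ for the image of this restriction. The $I_\alpha$ are connected, and their union is $Y_C$.

The map $Y'\to Y$ is proper and surjective. Hence the images $J_\alpha\subset Y$ of the $Y_\alpha$ form a locally finite closed cover. As $Y$ is connected, any two of them are linked by a finite chain in which consecutive members meet. It therefore suffices to show that $J_\alpha\cap J_\beta\ne\varnothing$ implies $I_\alpha\cap I_\beta\neq\varnothing$.

Suppose the former. Then $Y_\alpha\times_YY_\beta$ is a non-empty open-and-closed subset of the tempered covering $Y'\times_YY'\to X''^\an$. By \ref{basics}, it contains a point above one of the chosen points of $X''$. The two projections of this point lie in $Y_\alpha$ and $Y_\beta$, above points of $A$. Their common image in $Y$ belongs to $I_\alpha\cap I_\beta$.
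\end{proof}

\section{Proof of the main theorem}\label{proof}

We now prove Theorem \ref{main}. In (i), some positive multiple of $D$ is a hyperplane section for an embedding $X\subset\PP^N$, so Proposition \ref{linear} applies with $c=1$. Assertion (ii) is Proposition \ref{curve}.

For (iii), note first that every finite \'etale covering of $X$ is trivial, by the theorem of Fulton and Hansen (\cite{FH}, see also \cite{FL}, Corollary 5.3). Hence a connected tempered covering $Y\to X^\an$ is topological, and we have to produce a section. Let $\nu:\tilde X\to X$ be the normalization, and consider
$$
Z=\tilde X\times_X\tilde X\subset W=\tilde X\times\tilde X.
$$
Here $W$ is a normal proper variety whose image in $\PP^N\times\PP^N$ has dimension $2\dim(X)>N$, and $Z$ is the preimage of the diagonal. By Proposition \ref{diagonal} it has property (L).

Let $Y_1$ be a connected component of $\nu^*Y$, with projection $q:Y_1\to Y$, and form the topological covering
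$$
P=\pr_1^*Y_1\times_{W^\an}\pr_2^*Y_1\longrightarrow W^\an.
$$
Fix $x\in\tilde X(K)$, and let $\Sigma$ be the fiber of $Y_1$ over $x$. The fiber of $P$ over $(x,x)$ is $\Sigma\times\Sigma$. Loops in $\tilde X^\an\times\{x\}$ act transitively on the first factor and trivially on the second, and symmetrically for $\{x\}\times\tilde X^\an$. So $P$ is connected, and therefore $P_Z$ is connected.

The map $q$ induces two maps $q_1,q_2:P_Z\to Y$ that lift the same map to $X^\an$. They agree on the diagonal of $\Sigma\times\Sigma$, hence everywhere. Since $q$ is injective on $\Sigma$, this set has only one element. Thus $Y_1=\tilde X^\an$ and $P_Z=Z^\an$, and the equality $q_1=q_2$ reads $q\circ\pr_1=q\circ\pr_2$ on $Z^\an$.

Any two points of $\tilde X^\an$ with the same image in $X^\an$ are the projections of a point of $Z^\an$. Consequently $q$ is constant on the fibers of $\tilde X^\an\to X^\an$. The latter is a surjection of compact Hausdorff spaces, so $q$ descends to a continuous section $X^\an\to Y$. As $Y$ is connected, the covering is an isomorphism.
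\qed

\medskip
We close with two consequences. The first gives a bound that depends neither on $K$ nor on the way in which $X$ degenerates.

\begin{corollary}
Let $X\subset\PP^N$ be a normal projective variety of degree $d$. Then $\pi_1(X^\an)$ can be generated by $(d-1)(d-2)/2$ elements.
\end{corollary}

\begin{proof}
We may assume $n=\dim(X)\ge1$. A general linear subspace of codimension $n-1$ avoids the singular locus, and cuts out a smooth connected curve $C$ of degree $d$. Its genus is at most $(d-1)(d-2)/2$, and $\pi_1(C^\an)$ is free of rank at most the genus (\cite{Ber90}, Section 4.3). Now use Proposition \ref{linear}.
\end{proof}

\begin{corollary}
Let $\mathscr{X}$ be a proper strictly semistable scheme over a complete discrete valuation ring with algebraically closed residue field. Suppose that its generic fiber is geometrically connected of dimension $n$, and embeds into $\PP^N$ with $2n>N$. Then the dual complex of the closed fiber is simply connected.
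\end{corollary}

\begin{proof}
Let $K$ be the completed algebraic closure of the field of fractions. By \cite{Ber99}, Theorem 5.2, the dual complex is a deformation retract of $(\mathscr{X}_K)^\an$. The assertion follows from Theorem \ref{main} (iii).
\end{proof}

\end{document}
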